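\documentclass{amsart}
\usepackage[all]{xy}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{dfn}{Definition}[section]
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{exs}[dfn]{Examples}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\vf}{\mathfrak v}
\newcommand{\al}{\mathfrak a}
\newcommand{\lv}{\mathfrak l}
\newcommand{\wf}{\mathfrak w}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Ib}{\overline I}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Sect}{\operatorname{Sect}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\Mod}{\mathrm{Mod}}
\DeclareMathOperator*{\hocolim}{hocolim}

\title{Gelfand--Fuks cohomology for logarithmic vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

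\begin{document}

\begin{abstract}
We extend the theorem of Haefliger and Bott--Segal to the Lie algebra of vector fields on a compact manifold with corners that are tangent to the boundary and to a divisor which is locally a hyperplane arrangement. Its continuous cohomology is the cohomology of a space of sections whose fibre depends on the stratum, and it is finite-dimensional in each degree. As an application, we count its central extensions.
\end{abstract}

\maketitle

\section*{Introduction}

The aim of this paper is to determine the continuous cohomology of Lie algebras of logarithmic vector fields. For the algebra of all vector fields on a closed manifold, Gelfand and Fuks proved that the cohomology is finite-dimensional in each degree \cite{GF1}. Haefliger \cite{H} and Bott and Segal \cite{BS} then identified it with the cohomology of a space of sections, as Bott had conjectured. The corresponding problem for vector fields tangent to a boundary \cite{M} or to a divisor \cite{S} has, to our knowledge, remained open. These vector fields do not act transitively, so the local cohomology changes from one stratum to another. They need not even be the sections of a vector bundle.

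We solve the problem for compact manifolds with corners and embedded faces, and for divisors that are locally hyperplane arrangements. Transverse submanifolds of any codimension are allowed as well. Arbitrary singular divisors are not covered, and an example shows that finite-dimensionality can fail for them.

The closest earlier results are the following. Khoroshkin \cite{Kh} computed the cohomology of formal vector fields extended by formal currents, and we use his theorem. Shapiro and Tang \cite{ST} treated formal vector fields invariant under a finite group. Hennion and Kapranov \cite{HK} proved the section space theorem for smooth affine varieties by means of factorization algebras. Our local-to-global argument is a variant of those in \cite{BS,CG,HK}, and our algebraic model is a stratified version of Haefliger's (compare also \cite{AFT}). The comparison map comes from Bott's vanishing argument \cite{B}, which we apply on all strata simultaneously.

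Section 1 contains the definitions, the main theorem and its application to central extensions. In section 2 we construct characteristic forms from a torsion free connection and show that they account for all of the local cohomology. The proof of the main theorem is completed in section 3. Two appendices state the results we use on homotopical algebra and on Weil algebras.

Cochains and differential forms have complex coefficients. Relative tensor products are derived, and ``cdga'' means commutative differential graded algebra.

\section{Main results}

\subsection{Preliminaries: arrangements and their vector fields}

Let $M$ be a compact manifold with corners of dimension $n\geq1$.

\begin{dfn}\emph{
An \emph{arrangement} on $M$ is a finite family $(Z_i)$ of closed subsets such that every point is the origin of a \emph{linear chart}. This means a chart onto a convex open subset of $[0,\infty)^a\times\R^{n-a}$ in which the $Z_i$ meeting the chart are
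\begin{enumerate}
\item the $a$ boundary faces $\{x_j=0\}$, and
\item the traces of finitely many proper linear subspaces $\R^a\times V$.
\end{enumerate}
It is a \emph{divisor} if all the $Z_i$ are hypersurfaces.
}\end{dfn}

A \emph{flat} is a connected component of an intersection of some of the $Z_i$, the empty intersection being $M$. Flats are submanifolds with corners, and they form a finite poset $\mathcal S$ under inclusion. We write $d_S=\dim S$. If $S'\subsetneq S$, then $d_{S'}<d_S$.

Let $S$ be a flat and $p\in S$. The subspaces $T_pZ_i$ with $Z_i\supset S$ intersect in $T_pS$. By the definition of linear charts, the isomorphism class of this configuration does not depend on $p$. Let $\al_S$ be the associative algebra of endomorphisms of $T_pM/T_pS$ that preserve all the $T_pZ_i/T_pS$. We call the arrangement \emph{reductive} if every $\al_S$ is semisimple.

A divisor is always reductive. Indeed the conormal lines of the $Z_i$ span the conormal space of $S$ and are common eigenlines of $\al_S$. Hence $\al_S\cong\R^{k_S}$, where $k_S$ is the number of irreducible factors of the normal hyperplane arrangement. For normal crossings $k_S=n-d_S$. Transverse submanifolds of any codimension also form a reductive arrangement.

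For $U\subset M$ open, let $\vf(U)$ be the Lie algebra of smooth vector fields on $U$ that are tangent to all the $Z_i$, with the $C^\infty$ topology. Let $A(U)$ be its cdga of continuous Chevalley--Eilenberg cochains with trivial coefficients. We write $H^*(\vf(U))$ for the cohomology of $A(U)$.

\subsection{The space of sections}\label{sec:sections}

From now on the arrangement is reductive. Let $S$ be a flat of dimension $d$, and let $G_S$ be the group of automorphisms of $T_pM\otimes\C$ that preserve the $T_pZ_i\otimes\C$ with $Z_i\supset S$. It is connected, and it is the semidirect product of a vector group with a reductive group whose Lie algebra is
$$\lv_S=(\gl_d(\R)\oplus\al_S)\otimes\C.$$
Let $I_S$ be the algebra of invariant polynomials on $\Lie G_S$, with polynomials of degree $j$ placed in degree $2j$. Rescaling the normal directions contracts the vector group, so these polynomials factor through $\lv_S$. Thus $I_S=\C[c_1,\dots,c_r]$ for homogeneous generators $c_j$. We put
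$$\Ib_S=I_S/(\textrm{polynomials of degree}>d).$$

As a classifying space for $G_S$ we take the space $B_S$ of configurations $(V,(V_i)_{Z_i\supset S})$ of subspaces of $\C^\infty$ that are isomorphic to $(T_pM,(T_pZ_i))\otimes\C$. Its cohomology is $I_S$. For $S'\subset S$, forgetting subspaces gives a map $B_{S'}\to B_S$. An embedding of $M$ in a Euclidean space gives Gauss maps $\tau_S:S\to B_S$ that are compatible with these.

In section \ref{sec:top} we construct \emph{skeleta} $Y_S\to B_S$, functorially in $S$. Each of these maps is $2d$-connected and identifies $H^*(Y_S)$ with $\Ib_S$, and $Y_S$ is contractible if $d=0$. The homotopy fibre $F_S$ is therefore connected and $(2d-1)$-connected. We also show there that its cochain algebra is
\begin{equation}\label{eq:koszul}
\Ib_S\otimes_{I_S}\C=\big(\Ib_S\otimes\Lambda(h_1,\dots,h_r),\ dh_j=c_j\big).
\end{equation}
The complex $I_S\otimes\Lambda(h)$ is acyclic in positive degrees, so the long exact sequence for its quotient (\ref{eq:koszul}) gives
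\begin{equation}\label{eq:low}
H^i(F_S)=0\quad(0<i\leq2d),\qquad H^{2d+1}(F_S)\cong I_S^{2d+2}.
\end{equation}

Let $E_S$ be the space of triples $(x,y,\gamma)$, where $x\in S$, $y\in Y_S$, and $\gamma$ is a path in $B_S$ joining their images. Then $E_S\to S$ is a fibration with fibre $F_S$, and there are maps $E_{S'}\to E_S$ covering the inclusions $S'\subset S$.

\begin{dfn}\emph{
For $K\subset M$ closed, $\Gamma(K)$ is the space of families of continuous sections $s_S$ of $E_S$ over $K\cap S$ such that, whenever $S'\subset S$, the restriction of $s_S$ to $K\cap S'$ is the image of $s_{S'}$.
}\end{dfn}

\begin{thm}\label{thm:main}
For every reductive arrangement on a compact manifold with corners $M$, there is an isomorphism of graded algebras
$$H^*(\vf(M))\cong H^*(\Gamma(M);\C).$$
These algebras are finite-dimensional in each degree.
\end{thm}

For the empty arrangement on a closed manifold, this is the theorem of \cite{BS,H}.

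The space $\Gamma(M)$ can be built one cell at a time. Choose a finite triangulation of $M$ in which all flats are subcomplexes \cite{G}. Let $\sigma$ be a $j$-simplex attached to a subcomplex $K\supset\partial\sigma$, and let $S$ be the smallest flat containing $\sigma$. Then $j\leq d_S$, and there is a cartesian square
\begin{equation}\label{eq:cell}
\vcenter{\xymatrix{\Gamma(K\cup\sigma)\ar[r]\ar[d]&\Sect(\sigma,E_S)\simeq F_S\ar[d]\\
\Gamma(K)\ar[r]&\Sect(\partial\sigma,E_S)\simeq\Map(\partial\sigma,F_S).}}
\end{equation}
The vertical maps are fibrations with fibre $\Omega^jF_S$. If $j=0$, the lower right space is a point. If $j\geq1$, it is $(2d_S-j)$-connected, and $2d_S-j\geq1$. So in all cases this space is simply connected and the fibre is connected.

\subsection{Central extensions}

Suppose that the arrangement is a divisor. A \emph{vertex} is a flat of dimension $0$. An \emph{edge} is a connected component of the complement of the vertices in a flat of dimension $1$, so it is an open interval or a circle. For an edge $e$ contained in the flat $S$ of dimension $1$, we put $k_e=k_S$ and $F_e=F_S$.

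\begin{thm}\label{thm:ext}
Let $N=\sum_vk_v$, the sum being over the vertices of the divisor. Then
$$\dim H^1(\vf(M))=N,\qquad\dim H^2(\vf(M))=\binom N2+\sum_{\textrm{edges }e}\binom{k_e+2}2.$$
\end{thm}

\begin{proof}
Let $K$ be the union of the flats of dimension at most $1$. If $d_S\geq2$ and $j\leq d_S$, then $\Omega^jF_S$ is rationally $2$-connected by (\ref{eq:low}). Hence, by (\ref{eq:cell}), $\Gamma(M)$ and $\Gamma(K)$ have the same cohomology in degrees at most $2$.

For an edge $e$, the algebra of invariant polynomials has $k_e+1$ linear generators. So $\dim H^3(F_e)=\binom{k_e+2}2$. If $e$ is a circle, the fibration over it is trivial because the classifying space is simply connected. It contributes to $\Gamma(K)$ the factor $\Map(S^1,F_e)$, which has $H^1=0$ and $H^2\cong H^3(F_e)$.

The remaining factor of $\Gamma(K)$ fibres over $\prod_vF_v$, which is homotopy equivalent to a torus of dimension $N$. The fibre is the product of the $\Omega F_e$ over the open intervals $e$. A class in $H^2(\Omega F_e)=H^3(F_e)$ transgresses to the difference of its images in $H^3(F_v)$ at the two ends of $e$. In the complex (\ref{eq:koszul}) for $e$, all the $h_j$ have degree $1$, and every cocycle of degree $3$ is a combination of products $c_ih_j$. The $c_i$ map to zero in $\Ib_v=\C$. Thus the transgression vanishes, and the Serre spectral sequence gives the result.
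\end{proof}

\begin{exs}\emph{
(i) For a polygon with $m$ sides, $\dim H^1=2m$ and $\dim H^2=2m(m+1)$. For at least two lines in $\R P^2$, having $t_r$ points of multiplicity $r$, one has $N=2t_2+\sum_{r\geq3}t_r$ and $\dim H^2=\binom N2+3\sum_{r\geq2}rt_r$.}

\emph{(ii) For a compact surface with $b$ boundary circles, $H^1=0$ and $\dim H^2=3b$. Over the boundary the fibre has cohomology of dimension $3$ in degree $3$ and of dimension $2$ in degree $4$.}

\emph{(iii) The maps between the fibres need not be null-homotopic. Let $n=3$, let $S$ be a boundary surface, and take $c_j(X)=\mathrm{tr}\,X^j$. The class $c_2h_2\in H^7(F_M)$ has nonzero image in $H^7(F_S)$. Indeed, setting the two normal generators equal to zero sends this image to the nonzero class $c_2h_2$ of the complex (\ref{eq:koszul}) for $\gl_2$.}

\emph{(iv) Local linearity cannot simply be omitted. Consider a union of hypersurfaces given in some chart by $xy(x-y)(x-zy)=0$, with $2<z<3$. A tangent vector field preserves the cross-ratio of the four branches, so it vanishes on the $z$-axis. The trace of its derivative at each point of this axis is therefore a character. Evaluation on cut-offs of the fields $f(z)(x\partial_x+y\partial_y)$ shows that these characters are linearly independent. So $H^1$ is infinite-dimensional.}
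\end{exs}

\section{Characteristic forms and local cohomology}

\subsection{Reduction to formal vector fields}

An open set $U\subset M$ is \emph{centred} at $p\in U$ if it is convex in some linear chart and every $Z_i$ that meets $U$ contains $p$. Let $\widehat\vf_p$ be the Lie algebra of formal vector fields at $p$ that are tangent to the $Z_i$ through $p$. Let $C^*(\widehat\vf_p)$ be its algebra of cochains that depend on finitely many Taylor coefficients.

\begin{lem}\label{lem:formal}
Let $U$ be the disjoint union of open sets $U_1,\dots,U_m$ centred at $p_1,\dots,p_m$. Then $\bigotimes_jC^*(\widehat\vf_{p_j})\to A(U)$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
We use the scaling argument of \cite{BS}. Suppose first that $m=1$, and move the origin of the chart to $p=p_1$. For $0<t\leq1$, the formula $(T_t\xi)(x)=t^{-1}\xi(tx)$ defines a continuous endomorphism of the Lie algebra $\vf(U)$. It fixes the Euler field $E\in\vf(U)$, and $t\partial_tT_t=T_t\circ\mathrm{ad}_E$.

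For $c\in A^q(U)$ put $c_t=c(T_t\,\cdot,\dots,T_t\,\cdot)$. Then $t^qc_t$ is smooth on $[0,1]$, so $c_t$ has an asymptotic expansion $\sum_{j\geq-q}t^j\pi_jc$. A homogeneous vector field has weight at least $-1$ for $\mathrm{ad}_E$. Hence $\pi_0c$ depends on finitely many Taylor coefficients, and $\pi_0$ is a chain projection onto the weight zero subcomplex $C_0\subset C^*(\widehat\vf_p)$.

By Cartan's formula, $t\partial_tc_t=-(d\iota_E+\iota_Ed)c_t$. Let $\kappa c$ be the constant term in the expansion of $\int_\varepsilon^1\iota_Ec_t\,dt/t$ in powers of $\varepsilon$ and $\log\varepsilon$. Taylor's formula with integral remainder shows that $\kappa c$ is a continuous cochain, and
$$d\kappa+\kappa d=\pi_0-\mathrm{id}.$$
So $C_0\subset A(U)$ is a homotopy equivalence. The same holds for $C_0\subset C^*(\widehat\vf_p)$.

For general $m$, we rescale one $U_j$ at a time. This gives $m$ commuting projections of $A(U)$, each homotopic to the identity. The image of their product is the tensor product of the weight zero subcomplexes.
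\end{proof}

\subsection{Characteristic forms along the flats}\label{sec:forms}

We fix a torsion free connection $\nabla$ on $M$ for which all the $Z_i$ are totally geodesic. The flat connection of a linear chart has this property, and the property is preserved by convex combinations. So $\nabla$ is obtained from a partition of unity.

Let $V\subset U$ be open sets and let $S$ be a flat. Let $\Omega_S(V,U)$ be the cdga of continuous Chevalley--Eilenberg cochains of $\vf(U)$ with values in the de Rham complex of $S\cap V$, on which $\vf(U)$ acts \emph{trivially}. These are the differential forms of the product Lie algebroid $\vf(U)\times T(S\cap V)$. At a point $x$, an element is an alternating form on $\vf(U)\oplus T_xS$.

On $TM|_{S\cap V}$ we consider the following connections over this algebroid:
\begin{equation}\label{eq:conn}
D^t_{(\xi,X)}s=\nabla_Xs-t\nabla_s\xi\qquad(\xi\in\vf(U),\ X\in TS).
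\end{equation}
They preserve $TZ_i$ for every $Z_i\supset S$, because $Z_i$ is totally geodesic and $\xi$ is tangent to it. Regard $t$ as a further coordinate, and let $R$ be the total curvature, including its $dt$ component. In an adapted frame $R$ takes values in $\Lie G_S$. By the Bianchi identity, $P\mapsto P(R)$ is a morphism of cdgas
$$\chi:I_S\to\Omega_S(V,U)\otimes\C[t,dt].$$
We denote its values at $t=0$ and $t=1$ by $\chi^0$ and $\chi^1$. Thus $\chi^0$ is the ordinary Chern--Weil map of $\nabla$.

For $S'\subset S$ we have $G_{S'}\subset G_S$, and so there are restriction maps $I_S\to I_{S'}$ and $\Ib_S\to\Ib_{S'}$. The formula (\ref{eq:conn}) is the same on all flats. Therefore $\chi$ commutes strictly with shrinking $S$, shrinking $V$ and enlarging $U$.

\begin{lem}\label{lem:bott}
The map $\chi^1$ factors through $\Ib_S$.
\end{lem}

\begin{proof}
The sections $(\xi,\xi|_S)$ form a Lie subalgebra of the algebroid. Since $\nabla$ is torsion free, $D^1_{(\xi,\xi|_S)}$ is the Lie derivative along $\xi$. This is a representation of $\vf(U)$. So the curvature of $D^1$ at $x$ vanishes on the subspace $\{(\xi,\xi(x))\}$, which has codimension $d_S$ in $\vf(U)\oplus T_xS$. Its entries therefore lie in the ideal generated by $d_S$ linear forms, and any product of more than $d_S$ of them is zero.
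\end{proof}

\subsection{The local theorem}

Let $U$ be centred at $p$, and let $S$ be the smallest flat through $p$. Restricting forms to the point $p$, we obtain from $\chi$ a homotopy $I_S\to A(U)\otimes\C[t,dt]$. It joins the augmentation to a map that factors through $\Ib_S$. Hence it defines a map from the homotopy pushout (\ref{eq:koszul}), given by
\begin{equation}\label{eq:local}
\Ib_S\otimes\Lambda(h)\to A(U),\qquad c_j\mapsto\chi^1(c_j)|_p,\quad h_j\mapsto\int_0^1\chi(c_j)|_p.
\end{equation}

\begin{prop}\label{prop:local}
The map (\ref{eq:local}) is a quasi-isomorphism.
\end{prop}

\begin{proof}
Put $\theta(\xi)=-(\nabla\xi)_p$. The restriction of $R$ to $p$ is
$$dt\wedge\theta+t\,d\theta+\tfrac12t^2[\theta,\theta].$$
So the map takes values in $C^*(\widehat\vf_p)$, and by lemma \ref{lem:formal} we may replace $A(U)$ by this algebra.

Take formal normal coordinates $(y,x)$ for $\nabla$ at $p$, with $S=\{x=0\}$. Then $\theta(\xi)$ is minus the linear part of $\xi$. Each $Z_i$ through $p$ is totally geodesic and contains $S$. It therefore has the form $\{x\in V_i\}$ for a linear subspace $V_i$, and $\bigcap V_i=0$.

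The normal Euler field $\sum x_j\partial/\partial x_j$ belongs to $\widehat\vf_p$, and we grade $\widehat\vf_p$ by its weights. An element of weight $-1$ has the form $g(y)\partial_x$ with $g(y)\in\bigcap V_i$, so it is zero. The elements of weight $0$ are the fields $f(y)\partial_y-(a(y)x)\partial_x$ with $a(y)\in\al_S[[y]]$. They form the Lie algebra
$$\wf=\mathrm{Der}\,\R[[y]]\ltimes\al_S[[y]].$$
As there are no negative weights, the projection $\widehat\vf_p\to\wf$ is a morphism of Lie algebras, and it identifies $C^*(\wf)$ with the weight zero subcomplex of $C^*(\widehat\vf_p)$. By Cartan's formula this inclusion is a quasi-isomorphism.

Invariant polynomials only involve the image of $\theta$ in $\lv_S$. This image is the projection of $\wf$ onto linear vector fields and constant elements of $\al_S$. So (\ref{eq:local}) factors through $C^*(\wf)$, and the map to $C^*(\wf)$ is the quasi-isomorphism (\ref{eq:weil}) of appendix \ref{sec:B}.
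\end{proof}

\section{Proof of theorem \ref{thm:main}}

\subsection{An algebraic model}

We use the notation of appendix \ref{sec:A}. A \emph{diagram of spaces} $X$ is a covariant functor on $\mathcal S$, and a \emph{diagram of algebras} $D$ is a contravariant functor from $\mathcal S$ to $\CAlg$. An algebra $B$ gives the diagram of algebras $B^X:S\mapsto B^{X_S}$. The functor $B\mapsto B^X$ has a left adjoint $D\mapsto X\otimes D$, which is the coend of the tensors $X_S\otimes D_S$. It preserves colimits in $X$ and in $D$.

Let $\ast_S$ be the diagram whose value is a point on the flats containing $S$ and is empty on the others. By the Yoneda lemma, $\ast_S\otimes D=D_S$. A subset $U\subset M$ defines the diagram $U_\bullet:S\mapsto S\cap U$.

The algebras $I_S$ and $\Ib_S$ form diagrams $I\to\Ib$. The Chern--Weil map $\chi^0:I\to\C^{M_\bullet}$ is adjoint to a map $M_\bullet\otimes I\to\C$. For a diagram of spaces $X$ over $M_\bullet$, we put
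$$L(X)=(X\otimes\Ib)\otimes_{X\otimes I}\C.$$
The functor $L$ takes values in $\CAlg$ and preserves colimits. Its value on $\ast_S$ is the algebra (\ref{eq:koszul}).

Restriction of forms to smooth simplices gives a map $\Omega_S(V,U)\to A(U)^{S\cap V}$. By section \ref{sec:forms} and lemma \ref{lem:bott}, we obtain a square of diagrams
$$\xymatrix{I\ar[r]\ar[d]_{\chi^0}&\Ib\ar[d]^{\chi^1}\\ \C^{V_\bullet}\ar[r]&A(U)^{V_\bullet}}$$
that commutes up to the homotopy $\chi$. The square and the homotopy are strictly natural in the pair $V\subset U$. By adjunction they give maps $L(V_\bullet)\to A(U)$ that are natural in this pair. This is the same as a natural transformation
$$\Phi_U:L(U_\bullet)\to A(U).$$

\subsection{From local to global}

A family $\mathcal U$ of open subsets of $U$ is \emph{admissible} if it is closed under pairwise intersections and every finite subset of $U$ lies in one of its members. These are the Weiss covers of \cite{CG} that are closed under intersections.

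\begin{lem}\label{lem:descent}
If $\mathcal U$ is admissible, then the maps
$$\hocolim_{V\in\mathcal U}A(V)\to A(U),\qquad\hocolim_{V\in\mathcal U}L(V_\bullet)\to L(U_\bullet)$$
are equivalences, the colimits being taken in complexes.
\end{lem}

\begin{proof}
\emph{First map.} Fix $q\geq1$, and let $T(V)$ be the space of all continuous $q$-linear forms on $\vf(V)$. It is dual to the $q$-th completed tensor power of the nuclear Fr\'echet $C^\infty(V)$-module $\vf(V)$. So it is a module over $C^\infty(V^q)$.

By continuity, every $c\in T(V)$ satisfies $c=f^{\otimes q}c$ for some compactly supported function $f$ on $V$. Thus $c$ has compact support in $V^q$. Conversely, suppose that $c\in T(U)$ is supported in $V^q$. Then $c=f^{\otimes q}c$ for some $f$ with compact support in $V$, and so $c$ comes from a unique element of $T(V)$. Hence $T(V)$ is the subspace of $T(U)$ of forms supported in $V^q$.

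Let $\mathcal U'\subset\mathcal U$ be finite, nonempty and closed under intersections. A partition of unity on $\bigcup_{V\in\mathcal U'}V^q$ shows that the alternating \v Cech complex
$$\cdots\to\bigoplus T(V\cap V')\to\bigoplus T(V)\to\sum_{V\in\mathcal U'}T(V)\to0$$
is exact. It remains exact after taking antisymmetric parts, and the corresponding complex for $q=0$ is also exact.

The \v Cech bicomplex of $A$ computes $\hocolim_{\mathcal U'}A$ and has finitely many columns. So this colimit is equivalent to the subcomplex $\sum_{V\in\mathcal U'}A(V)$ of $A(U)$. The sets $V^q$ with $V\in\mathcal U$ cover $U^q$, and supports are compact. Therefore $A(U)$ is the filtered union of these subcomplexes. Passing to the filtered colimit over $\mathcal U'$ proves the claim.

\emph{Second map.} By the bar construction, $L(V_\bullet)$ is the geometric realization of the algebras $V_\bullet\otimes(\Ib\otimes I^{\otimes m})$, naturally in $V$. Realizations of algebras are computed in complexes. So it suffices to prove the statement for $V\mapsto V_\bullet\otimes D$, where $D$ is any diagram of algebras.

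The forgetful functor from diagrams of algebras to families of complexes $(W_S)_{S\in\mathcal S}$ is monadic. Hence $D$ is a geometric realization of free diagrams, and we may assume that $D$ is free on such a family. By adjunction,
$$V_\bullet\otimes D=\Sym\Big(\bigoplus_SW_S\otimes C_*(S\cap V)\Big).$$
Naturally in $V$, this is a retract of a direct sum of complexes
$$W_{S_1}\otimes\dots\otimes W_{S_q}\otimes C_*\Big(\prod_{j=1}^q(S_j\cap V)\Big).$$
The members of $\mathcal U$ that contain a given finite set form a nonempty poset closed under intersections, which is contractible. So theorem \ref{thm:svk} applies to the open subsets $\prod_j(S_j\cap V)$ of $\prod_j(S_j\cap U)$, and the claim follows.
\end{proof}

\begin{prop}\label{prop:alg}
The map $\Phi_M:L(M_\bullet)\to A(M)$ is an equivalence.
\end{prop}

\begin{proof}
Call $U$ \emph{good} if $\Phi_U$ is an equivalence. By lemma \ref{lem:descent}, an open set is good if it has an admissible family of good subsets. All disjoint unions below are finite.

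\emph{First step: disjoint unions of centred sets are good.} Let $U$ be centred at $p$, and let $S$ be the smallest flat through $p$. A flat meets $U$ if and only if it contains $S$, and the intersection is then convex. So the point $p$ defines an equivalence $\ast_S\to U_\bullet$. Under this equivalence $\Phi_U$ becomes the map (\ref{eq:local}), and $U$ is good by proposition \ref{prop:local}. Now $L$ sends disjoint unions to tensor products. By lemma \ref{lem:formal}, so does $A$ on centred sets, up to quasi-isomorphism.

\emph{Second step: $U=\coprod U_j$ is good if each $U_j$ is convex in a linear chart.} We use induction on the largest number of sets $Z_i$ met by a piece $U_j$ that is not centred. If all pieces are centred, we are in the first step.

Otherwise consider the open sets $V\subset U$ with the following two properties.
\begin{enumerate}
\item $V$ contains every centred piece $U_j$.
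\item For every other $U_j$, the set $V\cap U_j$ is a disjoint union of convex open sets, each meeting fewer of the $Z_i$ than $U_j$ does.
\end{enumerate}
This family is closed under intersections. If $U_j$ is not centred, each of its points misses some $Z_i$ that meets $U_j$, and so does a small convex neighbourhood of that point. Hence the family is admissible. Its members are good by induction.

\emph{Third step: $U=\coprod U_j$ is good if each $U_j$ is open in a linear chart.} The disjoint unions of convex open subsets of the $U_j$ form an admissible family, and they are good by the second step.

Finally, the sets of the third step form an admissible family in $M$.
\end{proof}

\subsection{End of the proof: skeleta and sections}\label{sec:top}

We first construct the skeleta. Let $\mathcal B_S$ be the simplicial set whose $m$-simplices are smooth maps $\Delta^m\to B_S$ together with a connection on the pull-back of the tautological bundle $V$ that preserves the $V_i$. Two such connections differ by a $1$-form with values in a vector bundle, and compatible forms on the faces of a simplex extend to the simplex. So the map from $\mathcal B_S$ to the smooth singular complex of $B_S$ is a trivial fibration.

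The Chern--Weil map $I_S\to\Omega(\mathcal B_S)$ is therefore a quasi-isomorphism, and it is strictly natural in $S$. The connection $\nabla$ lifts $\tau_S$ to a map from the smooth singular complex of $S$ to $\mathcal B_S$. The pull-back of the Chern--Weil map along this lift is $\chi^0$.

Put $d=d_S$. Let $\mathcal Y_S\subset\mathcal B_S$ be the union of the $2d$-skeleton with a set of $(2d+1)$-simplices whose boundaries form a basis of the normalized rational boundaries of degree $2d$. Let $Y_S$ be its realization. Then $Y_S\to B_S$ is $2d$-connected. It is an isomorphism on rational homology in degrees at most $2d$, and $Y_S$ has no rational homology in higher degrees. For $d=0$, $Y_S$ is a tree.

If $S'\subsetneq S$, then $2d_{S'}+1<2d_S$. So $\mathcal Y_{S'}$ maps into $\mathcal Y_S$, whatever choices were made. Forms of degree at least $2d+2$ vanish on $\mathcal Y_S$. Hence the Chern--Weil map induces a quasi-isomorphism $\Ib_S\to\Omega(\mathcal Y_S)$. We have obtained an equivalence of diagrams
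\begin{equation}\label{eq:span}
\big(\C^{M_\bullet}\leftarrow I\to\Ib\big)\simeq\big(\C^{M_\bullet}\leftarrow\C^{B_\bullet}\to\C^{Y_\bullet}\big).
\end{equation}

For a diagram $X$ over $M_\bullet$, let $\Gamma(X)$ be the homotopy fibre of the map of derived mapping spaces $\Map(X,Y_\bullet)\to\Map(X,B_\bullet)$ over $\tau$. This functor sends homotopy pushouts to homotopy pullbacks, and $\Gamma(\ast_S)=F_S$. Attaching a simplex $\sigma$ as in (\ref{eq:cell}) changes $K_\bullet$ by attaching the \emph{cell} $\sigma\times\ast_S$ along $\partial\sigma\times\ast_S$. By induction, $\Gamma(M_\bullet)\simeq\Gamma(M)$.

The evaluation map $X\times\Gamma(X)\to Y_\bullet$ comes with a homotopy from its image in $B_\bullet$ to $\tau$. Taking cochains and using (\ref{eq:span}), we obtain by adjunction a natural map
$$\Psi_X:L(X)\to\C^{\Gamma(X)}.$$

\begin{prop}\label{prop:top}
Let $X$ be a diagram over $M_\bullet$ that is built from finitely many cells $\Delta^j\times\ast_S$ with $j\leq d_S$. Then $\Psi_X$ is an equivalence, and $H^*(\Gamma(X))$ is finite-dimensional in each degree.
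\end{prop}

\begin{proof}
For $X=\ast_S$, apply theorem \ref{thm:em} to the fibre of $Y_S\to B_S$. This shows that the cochain algebra of $F_S$ is (\ref{eq:koszul}), which is finite-dimensional.

We proceed by induction on the largest dimension of a cell, and then on the number of cells. Write
$$X=X'\cup_{\partial\Delta^j\times\ast_S}(\Delta^j\times\ast_S).$$
The statement holds for $X'$. It holds for $\partial\Delta^j\times\ast_S$, whose cells have dimension less than $j$, and for $\Delta^j\times\ast_S\simeq\ast_S$.

The functor $L$ sends this pushout to a pushout of algebras. The functor $\Gamma$ sends it to a homotopy pullback over $\Map(\partial\Delta^j,F_S)$. This space is simply connected because $j\leq d_S$. By theorem \ref{thm:em}, cochains send this pullback to a pushout, so $\Psi_X$ is an equivalence.

Finally, $\Gamma(X)\to\Gamma(X')$ is pulled back from a simply connected base. Its fibre $\Omega^jF_S$ is connected and has finite-dimensional cohomology in each degree. By the Serre spectral sequence, so does $\Gamma(X)$.
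\end{proof}

Propositions \ref{prop:alg} and \ref{prop:top} give equivalences of algebras
$$A(M)\xleftarrow{\ \Phi\ }L(M_\bullet)\xrightarrow{\ \Psi\ }\C^{\Gamma(M)},$$
together with the finiteness statement. This proves theorem \ref{thm:main}.

\appendix

\section{Homotopical algebra}\label{sec:A}

Let $\Mod$ and $\CAlg$ be the $\infty$-categories of unbounded complexes and of cdgas over $\C$, with quasi-isomorphisms inverted. Both are presentable. In $\CAlg$, coproducts are tensor products and pushouts are relative tensor products. The forgetful functor $\CAlg\to\Mod$ is conservative, preserves geometric realizations, and has the left adjoint $\Sym$. See \cite[sections 3.2 and 7.1.4]{L}.

The category $\CAlg$ is tensored and cotensored over spaces. The cotensor $B^K$ is the algebra of cochains on $K$ with values in $B$. For a simplicial set $K$, the algebra $\C^K$ is represented by the cdga $\Omega(K)$ of compatible smooth forms on the simplices of $K$. This follows from the Poincar\'e lemma on $\Delta^m$ and the extension of forms from $\partial\Delta^m$ to $\Delta^m$ (see \cite[chapter 2]{D}). Both are given by continuous linear operators. So, in the same way, $A(U)^K$ is represented by compatible families of continuous cochains of $\vf(U)$ with values in forms on the simplices of $K$.

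\begin{thm}[{\cite[theorem A.3.1]{L}}]\label{thm:svk}
Let $\alpha\mapsto V_\alpha$ be an increasing map from a poset to the open subsets of a space $X$. Suppose that, for each $x\in X$, the subposet $\{\alpha:x\in V_\alpha\}$ is weakly contractible. Then $\hocolim V_\alpha\to X$ is a weak equivalence.
\end{thm}

\begin{thm}[Eilenberg--Moore, \cite{EM}]\label{thm:em}
Let $P$ be the homotopy pullback of $X\to B\leftarrow Y$. Suppose that $B$ is simply connected, and that $X$, $B$ and $Y$ have finite-dimensional rational cohomology in each degree. Then $\C^X\otimes_{\C^B}\C^Y\to\C^P$ is an equivalence.
\end{thm}

\section{Truncated Weil algebras}\label{sec:B}

Let $\al$ be a reductive real Lie algebra, and put
$$\wf=\mathrm{Der}\,\R[[y_1,\dots,y_d]]\ltimes\al[[y_1,\dots,y_d]],\qquad\lv=(\gl_d(\R)\oplus\al)\otimes\C.$$
Let $\theta:\wf\to\lv$ be the projection onto linear vector fields and constant elements of $\al$, with the sign chosen so that it is a morphism of Lie algebras on this subalgebra. Substituting $\theta$ and its curvature for the generators gives a morphism from the Weil algebra $W(\lv)=\Lambda\lv^*\otimes\Sym\lv^*$ to $C^*(\wf)$. Let $\overline W(\lv)$ be the quotient of $W(\lv)$ by the ideal generated by $\Sym^{d+1}\lv^*$.

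\begin{thm}[Gelfand--Fuks \cite{GF2} for $\al=0$, Khoroshkin \cite{Kh}]
This morphism induces a quasi-isomorphism $\overline W(\lv)\to C^*(\wf)$.
\end{thm}

Let $c_1,\dots,c_r$ be free homogeneous generators of $I=(\Sym\lv^*)^{\lv}$, and let $\Ib$ be the image of $I$ in $\overline W(\lv)$. Send $h_j$ to the transgression
$$\int_0^1c_j\big(dt\wedge\theta+t\,d\theta+\tfrac12t^2[\theta,\theta]\big).$$
This gives a map $\Ib\otimes\Lambda(h)\to\overline W(\lv)$. Filter both sides by polynomial degree. Since $\lv$ is reductive, the first page on the right is $\Ib\otimes H^*(\lv)$. By the theorem of Cartan and Chevalley, the transgressions restrict to free exterior generators of $H^*(\lv)$. So the map is a quasi-isomorphism, and hence so is the composite
\begin{equation}\label{eq:weil}
\Ib\otimes\Lambda(h)\to\overline W(\lv)\to C^*(\wf).
\end{equation}

\end{document}
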